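\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\trg}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\inner}[2]{\left\langle #1,#2\right\rangle}

\title[Rigidity from one level hypersurface]{A short proof of the rigidity of Ricci solitons from one level hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

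\begin{document}

\begin{abstract}
Hor\'acio recently proved that a complete nonsteady gradient Ricci soliton with constant scalar curvature is rigid if the second fundamental form and the intrinsic Ricci tensor of one regular level hypersurface are parallel. We give a short proof of this theorem, for shrinking and expanding solitons alike. Along a normal geodesic, the soliton equation splits into copies of one scalar equation, and a comparison of one Taylor coefficient shows that the solutions which vanish at the critical set are linear. The proof needs no holonomy or warped product decomposition, no structure theory for the critical set, and no monotone quantity.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec_intro}

Let $(M^n,g)$ be a connected Riemannian manifold, $f$ a smooth function on $M$ and $\lambda$ a real number. One calls $(M,g,f,\lambda)$ a gradient Ricci soliton if
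\begin{align}\label{fundeq}
	\Ric+\nabla^2f=\lambda g.
\end{align}
We only consider nonsteady solitons, which are either shrinking ($\lambda>0$) or expanding ($\lambda<0$). The basic examples are the products $N^k\times\R^{n-k}$, with $\Ric_N=\lambda g_N$ and $f(p,y)=\lambda|y|^2/2$, and their quotients by groups of isometries acting freely on $N$ and orthogonally on $\R^{n-k}$. Petersen and Wylie \cite{pewy} call these solitons rigid. Their scalar curvature $R$ is constant, and a conjecture of Cao predicts that no other complete shrinking soliton has this property.

Fern\'andez-L\'opez and Garc\'ia-R\'io \cite{fr16} obtained rigidity when $R$ and the rank of $\Ric$ are constant, and Cheng and Zhou \cite{chengzhou} settled the conjecture in dimension four. Recent preprints treat K\"ahler solitons \cite{hlowz}, shrinking solitons on which the minimum set of $f$ is totally geodesic \cite{lloqwz}, and dimension five \cite{horfocal}.

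The purpose of this article is to simplify the proof of the main theorem of Hor\'acio \cite{hor}. A regular level hypersurface of $f$ is a nonempty set of the form $\Sigma=\{f=\mathrm{const}\}\cap\{\nabla f\neq0\}$. We write $\cS$ for its shape operator, and $\nabla^\Sigma$ and $\Ric_\Sigma$ for the Levi-Civita connection and the Ricci tensor of its induced metric.

\begin{theorem}[{\cite[Theorem 1.5]{hor}}]\label{thm_rigid}
Let $(M^n,g,f,\lambda)$ be a complete nonsteady gradient Ricci soliton whose scalar curvature is constant. Assume that $f$ has a regular level hypersurface $\Sigma$ with
\begin{align}\label{eq_hyp}
	\nabla^{\Sigma}\cS=0\qquad\text{and}\qquad\nabla^{\Sigma}\Ric_{\Sigma}=0.
\end{align}
Then $M$ is rigid. When $\lambda>0$, it is a finite quotient of $N^k\times\R^{n-k}$, with $N$ compact, $\Ric_N=\lambda g_N$ and $R=k\lambda$.
\end{theorem}

The same argument gives the two other forms of this result stated in \cite{hor}.

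\begin{corollary}[{\cite[Corollary 1.6 and Theorem 1.7]{hor}}]\label{cor_all}
A complete nonsteady gradient Ricci soliton with constant scalar curvature is rigid under either of the following assumptions:
\begin{enumerate}
\item[(i)] $\nabla^\Sigma\cS=0$ on every regular level hypersurface $\Sigma$ of $f$;
\item[(ii)] $(\nabla_X\Ric)(Y,Z)=0$ whenever $\nabla f\neq0$ and $X,Y,Z\perp\nabla f$.
\end{enumerate}
\end{corollary}

The proof in \cite{hor} has three stages. First, the soliton is identified near $\Sigma$ with a model solution, and two auxiliary tensors are continued analytically to obtain (i). Next, a holonomy argument and the de Rham theorem turn (i) into a multiply warped product structure with Einstein fibers. Finally, this structure is studied at the critical set of $f$: only one fiber can collapse there, its dimension and Einstein constant are computed, and these data yield a monotone quantity which determines its warping function. The first two stages do not require $R$ to be constant and are of independent interest. We neither use nor reprove them.

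Our observation is that the last conclusion requires none of this information about the fibers. When $R$ is constant, the potential and the mean curvature of the level hypersurfaces are explicit functions of the arc length $r$ along a normal geodesic. If the level hypersurfaces share their Levi-Civita connection, linear algebra in one tangent space then produces $n-1$ Jacobi fields, each of whose lengths solves an equation
\begin{align}\label{eq_scalar}
	hh''-(h')^2+\frac{m}{r}\,hh'+\lambda h\,(h-rh')=c,
\end{align}
where $m=n-1-R/\lambda$ and $c$ is a constant. For $m\geq1$ and any $c$, an analytic solution of \eqref{eq_scalar} with a simple zero at $r=0$ is linear (Lemma \ref{lem_linear}). So each Jacobi field can be treated separately, and there is no need to group them into fibers. That the connection is shared follows from \eqref{eq_hyp} by a short induction (Lemma \ref{lem_connection}).

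Several ideas are retained from \cite{hor}: the reduction to radial flatness, the use of analyticity and of a Taylor recursion to move away from $\Sigma$, the fact that (i) fixes the connection, and the use of the trace identities \eqref{eq_traces} to count the collapsing directions and to dispose of the others. Equation \eqref{eq_scalar} is the usual equation for a warping function \cite{dw11}, specialized to constant $R$, and an equivalent form of it is used in \cite{hor} for the collapsing fiber. Comparing lowest order terms is the classical indicial method. It is applied at singular orbits in \cite{buzano,ew00} and, together with integral estimates over the compact minimum set of a shrinking soliton, in \cite{lloqwz}.

\section{Preliminaries}\label{sec_prelim}

Our sign convention makes $\Rm(X,Y,X,Y)$ the sectional curvature for orthonormal $X,Y$. We use the following three published facts about gradient Ricci solitons, all of which are also used in \cite{hor}.
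\begin{enumerate}
\item[(A)] The function $R+|\nabla f|^2-2\lambda f$ is constant, and $\Delta R-\inner{\nabla f}{\nabla R}=2\lambda R-2|\Ric|^2$; see \cite{pewy}.
\item[(B)] The metric $g$ is real analytic in a suitable atlas \cite{ivey96}, \cite[Corollary 1.3]{kot}.
\item[(C)] A complete nonsteady soliton is rigid if $R$ is constant and the soliton is radially flat, meaning that $\Rm(\nabla f,X,\nabla f,X)=0$ for all $X$ \cite[Theorem 1.2]{pewy}.
\end{enumerate}

From now on, $M$ is complete, $\lambda\neq0$ and $R$ is constant. We also take $f$ nonconstant, since Einstein manifolds are rigid. By (A), we may add a constant to $f$ so that $|\nabla f|^2=2\lambda f$. Put $r=\sqrt{2f/\lambda}$. The set of regular points of $f$ is $\cR=\{r>0\}$, and $\nu=\nabla r$ is a unit vector field on it. We take $\cS X=\nabla_X\nu$ for $X\perp\nu$, and $H=\trg\cS$. Since $f=\lambda r^2/2$, equation \eqref{fundeq} says that
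\begin{align}\label{eq_ricci}
	\Ric(\nu,\cdot)=0,\qquad \Ric=\lambda(\Id-r\cS)\quad\text{on }\nu^\perp.
\end{align}
Inserting this in $\trg\Ric=R$ and in $|\Ric|^2=\lambda R$, which follows from (A), we get
\begin{align}\label{eq_traces}
	\trg(r\cS)=\trg\big((r\cS)^2\big)=m,\qquad\text{where }m=n-1-R/\lambda.
\end{align}

Fix a regular level hypersurface $\Sigma=\{r=r_0\}$, $r_0>0$, and define
\[
	\Phi\colon\R\times\Sigma\to M,\qquad \Phi(r,x)=\exp_x\big((r-r_0)\nu\big).
\]
The integral curves of $\nu$ are geodesics parametrized by $r$, and by completeness they exist for all $r\in(0,\infty)$. Hence $\Phi$ maps $(0,\infty)\times\Sigma$ diffeomorphically onto $\cR$, and on this set $\Phi^*g=\mathrm{d}r^2+g_r$ for a family of metrics $g_r$ on $\Sigma$. Since $\Delta f=n\lambda-R$ is constant, (B) and elliptic regularity show that $f$ is analytic. Therefore $\Sigma$ is analytic, $\Phi$ is analytic on all of $\R\times\Sigma$, and $g_r$ is analytic in $(r,x)$.

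Let a prime denote $\partial_r$, so that $\cS=\frac12g_r^{-1}g_r'$, and let $\Ric(g_r)$ be the Ricci tensor of $g_r$, as a bilinear form. For $Y,Z\perp\nu$, the Gauss and Riccati equations read
\begin{align*}
	\Ric(Y,Z)&=\Ric(g_r)(Y,Z)+\Rm(\nu,Y,\nu,Z)+\inner{(\cS^2-H\cS)Y}{Z},\\
	\Rm(\nu,Y,\nu,Z)&=-\inner{(\cS'+\cS^2)Y}{Z}.
\end{align*}
With \eqref{eq_ricci} and $H=m/r$, they give $\cS'=g_r^{-1}\Ric(g_r)-\lambda\Id+(\lambda r-m/r)\cS$. In terms of the metrics, this is
\begin{align}\label{eq_evolution}
	g_r''=Q(r,g_r,g_r')+2\Ric(g_r),
\end{align}
where, for symmetric bilinear forms $a$ and $b$ with $a$ positive definite,
\[
	Q(r,a,b)=ba^{-1}b+\Big(\lambda r-\frac mr\Big)b-2\lambda a.
\]

\section{From one level hypersurface to all of them}\label{sec_one}

Recall that the Ricci tensor of a metric, as a bilinear form, depends only on its Levi-Civita connection.

\begin{lemma}\label{lem_connection}
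If $\Sigma$ satisfies \eqref{eq_hyp}, then $\nabla^\Sigma$ is the Levi-Civita connection of $g_r$ for every $r>0$.
\end{lemma}

\begin{proof}
Here ``parallel'' refers to the fixed connection $\nabla^\Sigma$ of $g_{r_0}$. Put $t=r-r_0$, and let $p_j$ be the Taylor polynomial of degree $j$ of $g_r$ in $t$. We show by induction that the coefficients of $p_j$ are parallel. For $j=1$, this is the assumption $\nabla^\Sigma\cS=0$.

Suppose that it holds for some $j\geq1$. Near any point of $\Sigma$ and for small $t$, the tensor $p_j$ is a parallel metric. Its Levi-Civita connection is thus $\nabla^\Sigma$, and $\Ric(p_j)=\Ric_\Sigma$. We have $g_r=p_j+O(t^{j+1})$ and $g_r'=p_j'+O(t^j)$, and the same estimates hold for the derivatives along $\Sigma$. Since $\Ric(g_r)$ involves no derivatives in $r$, equation \eqref{eq_evolution} gives
\[
	g_r''=Q(r,p_j,p_j')+2\Ric_\Sigma+O(t^j).
\]
For each small $t$, the first term on the right is parallel, being built algebraically from parallel tensors. The second is parallel by \eqref{eq_hyp}. Differentiating $j-1$ times at $t=0$, we find that $\partial_r^{j+1}g_r|_{r=r_0}$ is parallel, which completes the induction.

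At each point of $\Sigma$, the analytic function $r\mapsto\nabla^\Sigma g_r$ therefore vanishes to infinite order at $r_0$, and so it vanishes on $(0,\infty)$. As $\nabla^\Sigma$ is torsion free, the lemma follows.
\end{proof}

\section{Radial flatness}\label{sec_rigid}

\begin{lemma}\label{lem_linear}
Let $m\geq1$ and $\lambda,c\in\R$. If an analytic function $h\colon\R\to\R$ solves \eqref{eq_scalar} for $r>0$, with $h(0)=0$ and $h'(0)\neq0$, then $h(r)=h'(0)\,r$.
\end{lemma}

\begin{proof}
Multiplying $h$ by a constant only changes $c$, so we may assume that $h'(0)=1$. If $h$ is not linear, then $h=r+br^{d+1}+O(r^{d+2})$ with $b\neq0$ and $d\geq1$. Up to terms of order $r^{d+1}$,
\[
	hh''=d(d+1)\,br^d,\qquad (h')^2=1+2(d+1)\,br^d,\qquad \frac{hh'}{r}=1+(d+2)\,br^d,
\]
while $h(h-rh')=O(r^{d+2})$. The left-hand side of \eqref{eq_scalar} is therefore
\[
	m-1+\big(d^2+(m-1)(d+2)\big)\,br^d+O(r^{d+1}).
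\]
The coefficient of $r^d$ is nonzero, so this function is not constant, a contradiction.
\end{proof}

\begin{proposition}\label{prop_flat}
If the metrics $g_r$, $r>0$, all have the same Levi-Civita connection, then $M$ is radially flat.
\end{proposition}

\begin{proof}
By assumption, $\Ric(g_r)=\Ric_\Sigma$ and $\nabla^\Sigma g_r=0$ for all $r>0$. Differentiating the second identity at $r_0$ gives $\nabla^\Sigma\cS=0$ on $\Sigma$. Fix $x\in\Sigma$, and let $\gamma(r)=\Phi(r,x)$ for $r\in\R$.

\smallskip\noindent\emph{Step 1: diagonalization at $x$.}
Being parallel, $\cS$ commutes with the curvature endomorphisms of $\Sigma$. Hence $\Rm_\Sigma(\cdot,\cdot,v,w)=\Rm_\Sigma(v,w,\cdot,\cdot)=0$ whenever $v,w\in T_x\Sigma$ are eigenvectors of $\cS$ with different eigenvalues. For such $v,w$ and an orthonormal eigenbasis $\{e_i\}$ of $\cS$, each term of $\Ric_\Sigma(v,w)=\sum_i\Rm_\Sigma(e_i,v,e_i,w)$ vanishes, because the eigenvalue of $e_i$ differs from that of $v$ or from that of $w$. We can thus choose the eigenbasis $e_1,\ldots,e_{n-1}$ so that $\Ric_\Sigma$ has a diagonal matrix $C=\diag(c_i)$.

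By \eqref{eq_evolution}, the matrix $G(r)=\big(g_r(e_i,e_j)\big)$ solves the ordinary differential equation
\begin{align}\label{eq_matrix}
	G''=Q(r,G,G')+2C,\qquad r>0,
\end{align}
and $G(r_0)$ and $G'(r_0)$ are diagonal. If $\sigma$ is any diagonal matrix with diagonal entries $\pm1$, then $\sigma G\sigma$ solves the same initial value problem, so $\sigma G\sigma=G$. Hence $G(r)$ is diagonal for all $r>0$.

\smallskip\noindent\emph{Step 2: the scalar equation.}
Consider the Jacobi fields $J_i(r)=\mathrm{d}\Phi_{(r,x)}(e_i)$ along $\gamma$. For $r>0$, they form a basis of $\nu^\perp$ in which $\cS$ has the diagonal matrix $\frac12G^{-1}G'$. Thus $\nabla_{\gamma'}J_i=\cS J_i$ is a multiple of $J_i$, and so
\[
	J_i=h_iE_i\qquad\text{for }r\geq0,
\]
where $E_i$ is the parallel field along $\gamma$ with $E_i(r_0)=e_i$, and $h_i=\inner{J_i}{E_i}$ is analytic on $\R$. For $r>0$, we have $G=\diag(h_i^2)$, and the eigenvalues of $r\cS$ are $u_i=rh_i'/h_i$. The $i$th diagonal entry of \eqref{eq_matrix} is
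\[
	2h_ih_i''+2(h_i')^2=4(h_i')^2+2\Big(\lambda r-\frac mr\Big)h_ih_i'-2\lambda h_i^2+2c_i,
\]
which is \eqref{eq_scalar} with $h=h_i$ and $c=c_i$.

\smallskip\noindent\emph{Step 3: each $h_i$ is linear or constant.}
Let $I=\{i:h_i(0)=0\}$. A nonzero Jacobi field cannot vanish together with its derivative, so $h_i'(0)\neq0$ for $i\in I$. As $r\to0^+$, we therefore have $u_i\to1$ for $i\in I$ and $u_i\to0$ for $i\notin I$. Since $\sum_iu_i=m$ by \eqref{eq_traces}, the set $I$ has exactly $m$ elements. If $i\in I$, then in particular $m\geq1$, and Lemma \ref{lem_linear} shows that $h_i$ is linear, so that $u_i\equiv1$. The identity $\sum_iu_i^2=m$ now leaves $u_i\equiv0$ for $i\notin I$, that is, these $h_i$ are constant.

\smallskip
In both cases $h_i''=0$, and the Jacobi equation gives $\Rm(\gamma',J_i,\gamma',\cdot)=0$ for every $i$ and all $r>0$. As $x$ varies, the curves $\gamma((0,\infty))$ cover $\cR$, and $\nabla f=\lambda r\gamma'$ along them. Hence $\Rm(\nabla f,\cdot,\nabla f,\cdot)=0$ on $\cR$. Outside $\cR$ this holds because $\nabla f=0$.
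\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_rigid}]
Lemma \ref{lem_connection} and Proposition \ref{prop_flat} show that $M$ is radially flat. By (C), it is rigid, say $M=(N^k\times\R^{n-k})/\Gamma$ with $\Ric_N=\lambda g_N$, and then $R=k\lambda$. For $\lambda>0$, Myers' theorem makes $N$ compact. The covering group $\Gamma$ then leaves the compact set $N\times\{0\}$ invariant, and hence is finite.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_all}]
By \eqref{eq_ricci}, we have $(\nabla_X\Ric)(Y,Z)=-\lambda r\inner{(\nabla^\Sigma_X\cS)Y}{Z}$ for $X,Y,Z$ tangent to any regular level hypersurface $\Sigma$, so (i) and (ii) are equivalent. Let $D^r$ be the Levi-Civita connection of $g_r$. Condition (i) says that $D^rg_r'=0$ for all $r>0$, and the standard variation formula
\[
	2g_r\big((\partial_rD^r)_XY,Z\big)=(D^r_Xg_r')(Y,Z)+(D^r_Yg_r')(X,Z)-(D^r_Zg_r')(X,Y)
\]
shows that $D^r$ does not depend on $r$. Rigidity follows from Proposition \ref{prop_flat} and (C).
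\end{proof}

\begin{thebibliography}{99}

\bibitem{buzano}
M. Buzano, \emph{Initial value problem for cohomogeneity one gradient Ricci solitons}, J. Geom. Phys. \textbf{61} (2011), 1033--1044.

\bibitem{chengzhou}
X. Cheng and D. Zhou, \emph{Rigidity of four-dimensional gradient shrinking Ricci solitons}, J. Reine Angew. Math. \textbf{802} (2023), 255--274.

\bibitem{dw11}
A. S. Dancer and M. Y. Wang, \emph{On Ricci solitons of cohomogeneity one}, Ann. Global Anal. Geom. \textbf{39} (2011), 259--292.

\bibitem{ew00}
J.-H. Eschenburg and M. Y. Wang, \emph{The initial value problem for cohomogeneity one Einstein metrics}, J. Geom. Anal. \textbf{10} (2000), 109--137.

\bibitem{fr16}
M. Fern\'andez-L\'opez and E. Garc\'ia-R\'io, \emph{On gradient Ricci solitons with constant scalar curvature}, Proc. Amer. Math. Soc. \textbf{144} (2016), 369--378.

\bibitem{hor}
M. A. R. M. Hor\'acio, \emph{On Ricci solitons whose level hypersurfaces have parallel second fundamental form}, preprint (2026), arXiv:2610.11209.

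\bibitem{horfocal}
M. A. R. M. Hor\'acio, \emph{Rigidity of shrinking Ricci solitons with low-dimensional focal sets}, preprint (2026), arXiv:2611.02740.

\bibitem{hlowz}
M. Hor\'acio, W. Li, J. Ou, G. Wu and D. Zhou, \emph{Rigidity of K\"ahler--Ricci solitons with constant scalar curvature}, preprint (2026), arXiv:2610.11935.

\bibitem{ivey96}
T. Ivey, \emph{Local existence of Ricci solitons}, Manuscripta Math. \textbf{91} (1996), 151--162.

\bibitem{kot}
B. Kotschwar, \emph{A local version of Bando's theorem on the real-analyticity of solutions to the Ricci flow}, Bull. Lond. Math. Soc. \textbf{45} (2013), 153--158.

\bibitem{lloqwz}
F. Li, W. Li, J. Ou, Y. Qu, G. Wu and D. Zhou, \emph{Rigidity of constant-scalar-curvature Ricci shrinkers with totally geodesic focal set}, preprint (2026), arXiv:2610.37151.

\bibitem{pewy}
P. Petersen and W. Wylie, \emph{Rigidity of gradient Ricci solitons}, Pacific J. Math. \textbf{241} (2009), 329--345.

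\end{thebibliography}

\end{document}
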